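\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\RCD}{RCD}
\newcommand{\rrm}{r_{\Rm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\title[Codimension 4 for singular Einstein spaces]{A short proof of the codimension 4 estimate for singular Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

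\begin{abstract}
In this paper we give a short proof of Bamler's codimension 4 estimate for the curvature radius of a singular Einstein space. The proof does not use the Transformation and Slicing Theorems of Cheeger and Naber, the higher order estimates behind them, or quantitative stratification. It therefore also simplifies the case of smooth Einstein manifolds.

The main observation is that Vitali's covering lemma already controls all but one of the $n-2$ directions of a splitting map, and that for Einstein metrics this is enough. Orientability, mildness of the singularities and all tameness conditions other than the volume bounds turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}
\subsection{Introduction}
Blowup arguments turn curvature estimates for non-collapsed Einstein metrics into questions about cones. The decisive question is whether
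\[ \CC_\beta := \IR^{n-2} \times C(S^1_{2\pi\beta}), \qquad 0 < \beta < 1, \]
can occur as a limit, where $C(S^1_{2\pi\beta})$ is the flat cone of angle $2\pi\beta$. Cheeger and Naber showed that it cannot (see \cite{CN15}). Bamler extended their result to spaces that are Einstein only away from a small singular set, as they arise from Ricci flows of bounded scalar curvature (see \cite{Bam17}).

Both proofs approximate the projection $\CC_\beta \to \IR^{n-2}$ by a harmonic Lipschitz map $u$ whose Hessian is small in $L^2$. They then find a level set along which $u$ remains, up to a linear transformation, an almost splitting map at every scale. To see why this is hard, suppose that the image of a ball $B$ of radius $r$ resembles an ellipsoid with semi-axes $r\sigma_1 \leq \ldots \leq r\sigma_{n-2}$. For balls centered on most level sets, a covering argument shows that $r^{2-n}\int_B |\nabla^2 u|^2$ is small compared with $\sigma_1 \cdots \sigma_{n-2}$. A splitting in all directions requires smallness compared with $\sigma_1^2$, which can be much less. In \cite{CN15, Bam17} this gap is closed by estimates on the measures $\triangle |du^1 \wedge \ldots \wedge du^l|$ and by the Transformation Theorem, which is proved by induction on the number of components. We know of no proof that avoids establishing such an $(n-2)$-fold splitting before the Einstein equation is brought to bear on the blowup.

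In this paper we leave the gap open and use only the inequality
\begin{equation} \label{eq:idea}
 \sigma_1 \cdots \sigma_{n-2} \leq C \sigma_2^2 .
\end{equation}
It gives $n-3$ parallel vector fields on the regular part of the blowup. This part is then flat, because Ricci flat $3$-manifolds are flat. If $\beta$ was chosen maximal, then volume comparison forces the blowup to be $\CC_\beta$ again. On this explicit cone the last component of $u$ is identified by an elementary Liouville theorem, and a contradiction follows.

\subsection{The curvature estimate}
We now state the result. Its terminology is explained in subsection~\ref{subsec:terminology}.

\begin{Theorem}[cf {\cite[Theorem 1.6]{Bam17}}] \label{Thm:main}
Given $n \geq 2$, $\eps > 0$ and $Y < \infty$, we can find $E = E(n, \eps, Y) < \infty$ with the following property:

Let $\XX = (X, d, \RR, g)$ be an $n$-dimensional singular space with singularities of codimension $\mathbf{p}_0 > 3$ and let $r > 0$. Suppose that for all $y \in X$ and $0 < t < r$:
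\begin{enumerate}[label=(\roman*)]
\item $\Ric = \lambda g$ on $\RR$, where $|\lambda| \leq Y r^{-2}$.
\item $Y^{-1} t^n \leq |B(y,t) \cap \RR| \leq Y t^n$.
\item If $|B(y,t) \cap \RR| > (\omega_n - Y^{-1}) t^n$, then $\rrm(y) \geq Y^{-1} t$.
\end{enumerate}
Then for all $x \in X$ and $0 < s < 1$
\begin{equation} \label{eq:main}
 \big| \{ \rrm < sr \} \cap B(x,r) \cap \RR \big| \leq E s^{4-\eps} r^n.
\end{equation}
\end{Theorem}

Condition (ii) is the first of the five $Y$-tameness properties in \cite{Bam17} and condition (iii) is $Y$-regularity. So Theorem~\ref{Thm:main} contains the main theorem of that paper. It also shows that mildness, orientability and the other tameness properties can be dropped, and that $E$ does not depend on $\mathbf{p}_0$.

We comment on (i). In \cite[Theorem 1.6]{Bam17} the bound is printed as $|\lambda| \leq n-1$. The two results from which that theorem is deduced, \cite[Proposition 12.4, Lemma 13.5]{Bam17}, assume the scale invariant form $|\lambda| \leq (n-1) r^{-2}$, and we read the theorem in this way. The printed form is included for $r \leq 1$. For large $r$ a bound on $|\lambda| r^2$ is necessary: since $\rrm \leq C(n) |\lambda|^{-1/2}$ everywhere, such a bound follows from (ii) and (\ref{eq:main}).

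\subsection{Relation to earlier work}
We use the basic structure theory for \emph{lower} Ricci curvature bounds, as listed in Theorem~\ref{Thm:facts}. For manifolds and their limits this is the theory of Cheeger and Colding (see \cite{CC96, CC97, Col97}), which is also the starting point of \cite{CN15}. A large part of \cite{Bam17} redevelops it for singular spaces. It has since become available for $\RCD$ spaces, so we verify the $\RCD$ condition instead. The quoted facts hold on the cones $\CC_\beta$ themselves and cannot exclude them. No result of \cite{Bam17, CN13, CN15} is used.

The $\RCD$ condition for almost smooth spaces was obtained under other hypotheses by Honda \cite{Hon18}, Honda and Sun \cite{HS25}, and Antonelli and Sz\'ekelyhidi \cite{AS26}, among others. Our Proposition~\ref{Prop:RCD} is a variant of these results. Its proof borrows from \cite[sec 6]{Bam17} the use of a power of the gradient slightly above $1$.

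The new part of the paper is section~\ref{sec:codim2}. The plan of selecting a level set by a covering argument and blowing up along it comes from \cite{CN15}, as does the treatment of $\IR P^2$ in Lemma~\ref{Lem:parity}. Half-spaces were excluded by a mod $2$ argument in \cite{CC97}. The gap above linear growth for harmonic functions on cones is used to renormalize splitting maps in \cite{CJN21}. Working at an extremal volume ratio is a familiar device (see for example \cite{SWZ25}), and so are Federer's dimension reduction and the iterated covering in section~\ref{sec:final} (cf \cite[chp 3]{Sim96}).

\subsection{Terminology} \label{subsec:terminology}
The following notions are taken from \cite{Bam17}.

\begin{Definition}[singular space]
A tuple $\XX = (X, d, \RR, g)$ is an \emph{$n$-dimensional singular space} if $(\RR, g)$ is a connected Riemannian $n$-manifold, with $g$ of class $C^3$, whose metric completion $(X,d)$ is locally compact. We write $\Sing := X \setminus \RR$.
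\end{Definition}

The definition in \cite{Bam17} also includes local volume bounds, which for us follow from (ii).

\begin{Definition}[curvature radius] \label{Def:rrm}
For $x \in \RR$ let $\rrm(x)$ be the supremum of all $t > 0$ for which $B(x,t)$ is relatively compact in $\RR$ and $|{\Rm}| < t^{-2}$, $|\nabla {\Rm}| < t^{-3}$ on $B(x,t)$. On $\Sing$ we put $\rrm := 0$.
\end{Definition}

The function $\rrm$ is $1$-Lipschitz, unless it is identically infinite.

\begin{Definition}[codimension of the singularities] \label{Def:codim}
We say that $\XX$ has \emph{singularities of codimension $\mathbf{p}_0$} if for all $0 < \mathbf{p} < \mathbf{p}_0$, $x \in X$ and $r_0 > 0$ there is a $C < \infty$ such that $|\{ \rrm < sr \} \cap B(x,r) \cap \RR| \leq C s^{\mathbf{p}} r^n$ whenever $0 < r < r_0$ and $0 < s < 1$. The constant $C$ may depend on $\XX$.
\end{Definition}

\subsection{Conventions}
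We fix $n$ and $Y$ and call $\XX$ \emph{admissible at scale $r$} if it satisfies the hypotheses of Theorem~\ref{Thm:main}. Einstein metrics are smooth in harmonic coordinates, so we treat $g$ as smooth. The volume of the unit ball in $\IR^k$ is $\omega_k$. We pass to subsequences without comment.

If $x \in \Sing$, then $B(x,t) \subset \{ \rrm < t \}$, so $Y^{-1} t^n \leq C t^{\mathbf{p}}$ for small $t$ and some $\mathbf{p} > 3$. For $n \leq 3$ this is impossible. In that case $(\RR,g)$ is complete and has constant curvature, so $\rrm \geq c(Y) r$ and Theorem~\ref{Thm:main} is clear. From now on we assume $n \geq 4$.

\section{Lower Ricci curvature bounds on singular spaces}
In this section we show that admissible spaces are $\RCD$ spaces and list the consequences that we need.

\subsection{The $\RCD$ condition}
Let $(Z,d)$ be a complete, locally compact length space whose balls have positive and finite measure $|\cdot| := \HH^n$. It is a (non-collapsed) \emph{$\RCD(K,n)$ space} if the following four conditions hold. The volume of $B(z,R)$ grows at most like $Ce^{CR^2}$. The space $W^{1,2}(Z)$ is a Hilbert space. Every $f \in W^{1,2}(Z)$ with $|\nabla f| \leq 1$ has a $1$-Lipschitz representative. Lastly, the heat flow $P_t$ satisfies
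\begin{equation} \label{eq:BL}
 e^{2Kt} |\nabla P_t f|^2 + c(t) (\triangle P_t f)^2 \leq P_t |\nabla f|^2, \qquad c(t) := \frac2n \int_0^t e^{2K\tau} d\tau,
\end{equation}
almost everywhere, for all $f \in W^{1,2}(Z)$ and $t > 0$. This is equivalent to the definition by optimal transport (see \cite{AGS15}, \cite[Theorem 7]{EKS15} and \cite{CM21, Li24}).

\begin{Proposition} \label{Prop:RCD}
If $\XX$ is admissible at some scale, then $\HH^{n-3}(\Sing) = 0$ and $(X,d)$ is an $\RCD(\lambda,n)$ space.
\end{Proposition}

\begin{proof}
Let the scale be $1$ and put $\rho := \min\{ \rrm, 1 \}$. Fix $\mathbf{p} \in (3, \mathbf{p}_0)$ and $q$ with $1 < q < \min\{ 2, \mathbf{p} - 2 \}$. Constants in this proof may depend on $\XX$.

Every bounded set $B$ satisfies $|\{ \rho < s \} \cap B \cap \RR| \leq C s^{\mathbf{p}}$. By (ii), an $s$-separated subset of $\Sing \cap B$ therefore has at most $C s^{\mathbf{p} - n}$ points. So $\HH^{n-3}(\Sing) = 0$ and $\HH^n$ is the Riemannian measure of $\RR$. Also by (ii), each ball of radius $1/2$ is covered by a bounded number of balls of radius $1/4$. As $X$ is a length space, its volume growth is at most exponential.

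Let $\chi : \IR \to [0,1]$ be $1$-Lipschitz with $\chi = 0$ on $(-\infty,1]$ and $\chi = 1$ on $[2,\infty)$. Fix $x_0 \in X$ and set $\eta_s := \chi(\rho/s)$ and $\zeta_R := 1 - \chi(d(x_0, \cdot)/R)$. Then $\eta_s \zeta_R$ has compact support in $\RR$, and for bounded $B$
\begin{equation} \label{eq:cutoff}
 \int_B |\nabla \eta_s|^2 \leq \int_B \rho^{-q} |\nabla \eta_s|^2 \leq C s^{\mathbf{p} - q - 2} \xrightarrow{s \to 0} 0.
\end{equation}
By truncating, multiplying by $\eta_s\zeta_R$ and smoothing, we find that $C^\infty_c(\RR)$ is dense in $W^{1,2}(\RR,g)$. Weak gradients are local, so $W^{1,2}(X)$ is a closed subspace of $W^{1,2}(\RR,g)$. It contains $C^\infty_c(\RR)$, so the two spaces agree. In particular $W^{1,2}(X)$ is Hilbert and $P_t$ is the minimal heat flow of $(\RR,g)$. A function with $|\nabla f| \leq 1$ is $1$-Lipschitz for the length metric of $\RR$, which is $d$. It remains to prove (\ref{eq:BL}).

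We use the following maximum principle. \emph{Let $w$ be a locally Lipschitz weak subsolution of the heat equation on $\RR \times [0,T]$ with $w(\cdot,0) \leq 0$, $w \leq C\rho^{-1}$ and $\iint w_+^q < \infty$. Then $w \leq 0$.} Indeed, let $\phi := \eta_s \zeta_R$, test the inequality for the subsolution $w_+$ with $(w_+ + \delta)^{q-1} \phi^2$ and let $\delta \to 0$. By Young's inequality,
\[ \int_\RR w_+^q(\cdot,t) \phi^2 \leq \frac{q}{q-1} \int_0^T \!\! \int_\RR w_+^q |\nabla \phi|^2. \]
The right-hand side goes to $0$ if first $s \to 0$, using (\ref{eq:cutoff}), and then $R \to \infty$.

Now let $f \in C^\infty_c(\RR)$ and $h := P_t f$. The function $h$ is smooth on $\RR \times [0,T]$, both $h$ and $\triangle h = P_t \triangle f$ are bounded, and $\nabla h$ and $\triangle h$ are bounded in $L^2(\RR)$. The interior gradient estimate on the smooth balls $B(x,\rho(x))$ gives $|\nabla h| \leq C\rho^{-1}$. By the formulas of Bochner and Kato,
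\[ w := e^{\lambda t} |\nabla h| - \sup |\nabla f| - 1 \]
is a subsolution, and $w_+^q \leq e^{2\lambda t} |\nabla h|^2$. So $w \leq 0$ and hence $\nabla h$ is bounded. Next consider, with $K = \lambda$,
\[ \widetilde w := e^{2\lambda t} |\nabla h|^2 + c(t) (\triangle h)^2 - P_t |\nabla f|^2. \]
It vanishes at $t = 0$, its positive part is bounded and integrable, and
\[ (\partial_t - \triangle) \widetilde w \leq - 2 e^{2\lambda t} \big( |\nabla^2 h|^2 - \tfrac1n (\triangle h)^2 \big) \leq 0. \]
So $\widetilde w \leq 0$. This is (\ref{eq:BL}), which extends to $f \in W^{1,2}(X)$ by density.
\end{proof}

\subsection{Standard consequences}
We write $\theta(z,r) := |B(z,r)|/\omega_n r^n$.

\begin{Theorem} \label{Thm:facts}
Non-collapsed $\RCD$ spaces have the following properties:
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite[Theorems 1.2, 1.3]{DG18})} Let $(Z_i, z_i)$ be pointed $\RCD(K_i,n)$ spaces with $K_i \to 0$ and $\inf_i |B(z_i,1)| > 0$. Then a subsequence converges in the pointed Gromov-Hausdorff sense to an $\RCD(0,n)$ space $(Z,z)$, and $|B(x_i,r)| \to |B(x,r)|$ whenever $x_i \to x$.
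\item \textup{(\cite{DG16, DG18})} Bishop-Gromov volume comparison holds. In an $\RCD(0,n)$ space $Z$, every tangent cone at $z$ is a metric cone. If $\theta(z,\cdot)$ is constant, then $Z$ is a metric cone with vertex $z$.
\item \textup{(\cite{DG18})} The points at which no tangent cone splits off $\IR^{k+1}$ form a set of Hausdorff dimension at most $k$. A tangent cone that splits off $\IR^{n-1}$ is $\IR^n$ or a half-space.
\item \textup{(\cite[Corollary A.8]{KM21})} The complement of a closed $\HH^{n-1}$-null set is connected.
\item \textup{(\cite{Jia14})} If $u$ is harmonic on a ball $B(z,r)$ in an $\RCD(K,n)$ space with $|K| r^2 \leq 1$, then $u$ is Lipschitz on $B(z,r/4)$ with constant $C(n) r^{-1} \sup_{B(z,r)} |u|$.
\item \textup{(\cite{AH18}, \cite[sec 3]{BPS23})} Suppose that the limit in (a) is a product $\IR^k \times Z'$, with projection $\pi$ onto $\IR^k$. Then, along a subsequence, there are uniformly Lipschitz harmonic maps $u_i : B(z_i,10) \to \IR^k$ that converge uniformly to $\pi$ and satisfy $\int_{B(z_i,10)} |\nabla^2 u_i|^2 \to 0$.
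\end{enumerate}
\end{Theorem}

For an $\RCD(0,n)$ space $Z$ put $\Theta(Z) := \lim_{r \to \infty} \theta(z,r)$, which does not depend on $z$. For example, $\Theta(\CC_\beta) = \beta$. If $T$ is a tangent cone of $Z$ at $z$, then by (a) and (b)
\begin{equation} \label{eq:Theta}
 \Theta(Z) \leq \lim_{r \to 0} \theta(z,r) = \Theta(T), \qquad \text{with equality only if } Z \cong T.
\end{equation}

\section{Blowup limits}
In this section we introduce the limit spaces and describe those that carry $n-3$ parallel vector fields.

An \emph{admissible sequence} is a sequence of pointed singular spaces $(X_i, p_i)$ that are admissible at scales $R_i \to \infty$. Their Einstein constants go to $0$, so Theorem~\ref{Thm:facts}(a) applies. Let $\LL$ be the class of all limits of admissible sequences. It is closed under rescaling, change of basepoint and, by a diagonal argument, pointed limits. So it is closed under taking tangent cones.

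For $Z \in \LL$ let $\RR(Z)$ be the open set of points near which $Z$ is isometric to a smooth Riemannian $n$-manifold, and let $\Sing(Z) := Z \setminus \RR(Z)$. We define $\rrm$ on $Z$ as in Definition~\ref{Def:rrm}. On $\CC_\beta$ it is the distance to the \emph{axis} $\Sing(\CC_\beta)$.

\begin{Lemma}[smooth convergence] \label{Lem:smooth}
Let $X_i \to Z$, where $X_i$ is an admissible sequence or a sequence in $\LL$. Then the convergence is smooth on compact subsets of $\RR(Z)$, the metric on $\RR(Z)$ is Ricci flat, and $\rrm(x_i) \to \rrm(z)$ whenever $x_i \to z$. Moreover, $Z$ satisfies (iii) for all $t > 0$. In particular,
\begin{equation} \label{eq:gap}
 \theta(z,t) \leq 1 - (\omega_n Y)^{-1} \qquad \text{for all } z \in \Sing(Z), \; t > 0.
\end{equation}
\end{Lemma}

\begin{proof}
Consider an admissible sequence and let $x_i \to z$. If $\limsup \rrm(x_i) > 0$, then by (i), (ii) and Cheeger-Gromov compactness a subsequence converges smoothly near $z$ to a Ricci flat metric, so $z \in \RR(Z)$. Conversely, if $z \in \RR(Z)$, then $\theta(z,t) \to 1$ as $t \to 0$, so $\liminf \rrm(x_i) > 0$ by volume convergence and (iii). This gives smooth convergence on $\RR(Z)$.

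If $t < \rrm(z)$, then smooth convergence on $\overline{B(z,t)}$ shows that $\rrm(x_i) \geq t$ for large $i$. If $t < \limsup \rrm(x_i)$, then $\overline{B(z,t)} \subset \RR(Z)$ by the first paragraph and the curvature bounds pass to the limit, so $\rrm(z) \geq t$. Hence $\rrm(x_i) \to \rrm(z)$, and (ii) and (iii) pass to $Z$. The same proof now applies to sequences in $\LL$.
\end{proof}

By elliptic regularity, harmonic functions on $X_i$ that converge locally uniformly also converge smoothly on $\RR(Z)$.

\begin{Lemma}[cf {\cite[sec 5]{CN15}}] \label{Lem:parity}
The spaces $\IR^{n-1} \times [0,\infty)$ and $\IR^{n-3} \times C(\IR P^2)$ do not belong to $\LL$.
\end{Lemma}

\begin{proof}
Both have the form $Z = \IR^k \times C(L)$, where $k \geq n-3$ and $L$ is a point or $\IR P^2$. Let $o$ be the origin of $Z$ and $t$ the radial coordinate of $C(L)$. Suppose that an admissible sequence $(X_i,p_i)$ converges to $(Z,o)$ and take $u_i$ from Theorem~\ref{Thm:facts}(f). Since $\HH^k(\Sing_i) = 0$, the image of $\Sing_i$ under $u_i$ is a null set. By Sard's Theorem there are regular values $b_i \to 0$ of $u_i$ outside this image.

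Let $A := \{ |\pi| \leq 1, \; 1 \leq t \leq 4 \} \subset \RR(Z)$ and let $\Phi_i : A \to \RR_i$ be embeddings that realize the smooth convergence. Set
\[ N_i := u_i^{-1}(b_i) \cap \big( B(p_i,2) \cup \Phi_i (A \cap \{ t \leq 3 \}) \big). \]
The level sets accumulate only on $\{ \pi = 0 \}$, where $t = d(o,\cdot)$, and $u_i \circ \Phi_i \to \pi$ in $C^1(A)$. So for large $i$, the level set is a graph over $\{ 1 \leq t \leq 4 \} \subset C(L)$ within $\Phi_i(A)$, and $N_i$ is a compact manifold whose boundary is the graph over $\{ t = 3 \} \cong L$. But the boundary of a compact manifold has even Euler characteristic, while that of $L$ is $1$.
\end{proof}

By (\ref{eq:gap}), tangent cones at singular points are singular at their vertex. So Lemma~\ref{Lem:parity} and Theorem~\ref{Thm:facts}(c), (d) give:

\begin{Corollary} \label{Cor:connected}
If $Z \in \LL$, then $\dim \Sing(Z) \leq n-2$ and $\RR(Z)$ is dense and connected.
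\end{Corollary}

\begin{Lemma}[$n-3$ parallel fields] \label{Lem:parallel}
Let $Z \in \LL$ with $\rrm \not\equiv \infty$ and suppose that $\RR(Z)$ carries $n-3$ linearly independent parallel vector fields. Then there is a $\beta \in (0,1)$ such that $\CC_\beta \in \LL$ and $\Theta(Z) \leq \beta$, with equality only if $Z \cong \CC_\beta$.
\end{Lemma}

\begin{proof}
We may take the fields to be orthonormal. The curvature tensor vanishes on them, so it is an algebraic curvature tensor on their $3$-dimensional orthogonal complement. Its Ricci tensor is zero, so $\RR(Z)$ is flat. Since $\rrm \not\equiv \infty$, there must be a singular point.

Take a tangent cone at this point. Whenever the current cone $\IR^k \times C(L)$ has a singular point off $\IR^k \times \{ \text{vertex} \}$, replace it by a tangent cone at that point, which splits off $\IR^{k+1}$. This process ends with a cone $T = \IR^k \times C(L) \in \LL$ whose singular set is exactly $\IR^k \times \{ \text{vertex} \}$. By Lemma~\ref{Lem:smooth}, flatness and the $n-3$ orthonormal parallel fields pass to the regular part at each step. By Corollary~\ref{Cor:connected}, $L$ is a closed connected manifold of dimension $m-1 \geq 1$, where $m := n-k$.

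Suppose that $m \geq 3$. Then $L$ has constant curvature $1$, so $C(L) = \IR^m/\Gamma$ for a nontrivial group $\Gamma \subset O(m)$ acting freely on the sphere. The parallel fields lift to constant $\Gamma$-invariant fields, which must be tangent to $\IR^k$. So $m = 3$ and $L = \IR P^2$, contradicting Lemma~\ref{Lem:parity}. Hence $L$ is a circle and $T = \CC_\beta$, where $\beta < 1$ by (\ref{eq:gap}). The remaining assertions follow by applying (\ref{eq:Theta}) at each step.
\end{proof}

\section{Exclusion of cones of codimension 2} \label{sec:codim2}
This section is devoted to the following result.

\begin{Proposition} \label{Prop:codim2}
No cone $\CC_\beta$ with $0 < \beta < 1$ belongs to $\LL$.
\end{Proposition}

Throughout, $k := n-2 \geq 2$ and $\pi : \CC_\beta \to \IR^k$ is the projection. For a map $u$ into $\IR^k$ let $K_u(x,r)$ be the closed convex hull of
\[ \big\{ \pm (u(y) - u(x)) \;\; : \;\; y \in B(x,r) \big\} \]
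and let $V_u(x,r)$ be its $k$-dimensional volume. We need two simple facts about $\CC_\beta$.

\begin{Lemma}[Liouville property] \label{Lem:Liouville}
Let $0 < \gamma < \min\{ 1, \beta^{-1} - 1 \}$. Let $v$ be a locally Lipschitz function on $\CC_\beta$ that is harmonic off the axis and satisfies $\sup_{B(z,R)} |v| = O(R^{1+\gamma})$ as $R \to \infty$. Then $v$ is an affine function of $\pi$.
\end{Lemma}

\begin{proof}
The axis has zero capacity, so $v$ is harmonic on $\CC_\beta$. By Theorem~\ref{Thm:facts}(e), its Lipschitz constant on $B(z,R)$ is $O(R^\gamma)$. For $e \in \IR^k$, the harmonic function $v(y+e,w) - v(y,w)$ is therefore $O(R^\gamma)$, and hence constant by the same estimate. So $v(y,w) = \ell(y) + v_0(w)$ with $\ell$ linear. On the cone $dt^2 + \beta^2 t^2 d\varphi^2$ we use the conformal coordinate $\xi = t^{1/\beta} e^{i\varphi}$. Then $v_0$ is a harmonic function on $\mathbb{C}$ of growth $O(|\xi|^{\beta(1+\gamma)})$. As $\beta(1+\gamma) < 1$, it is constant.
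\end{proof}

\begin{Lemma} \label{Lem:descent}
Let $(X_i,x_i) \to (\CC_\beta, z)$ be an admissible sequence with $\rrm(z) \leq 1$. Let $u_i : B(x_i,10) \to \IR^k$ be harmonic maps that converge uniformly to $A(\pi - \pi(z))$, where $A$ is an invertible matrix. Then for any $t \in (0,1)$ and large $i$ there are points $y_i \in B(x_i,2)$ with
\[ u_i(y_i) = 0, \qquad \rrm(y_i) < t, \qquad \frac{V_{u_i}(y_i,t)}{V_{u_i}(x_i,1)} \to t^k. \]
\end{Lemma}

\begin{proof}
Choose $y$ at distance $t/2$ from the axis with $\pi(y) = \pi(z)$. Then $d(y,z) < 2$. Near $y$ the maps $u_i$ converge smoothly to a submersion that vanishes at $y$. So they have zeros $y_i \to y$, and $\rrm(y_i) \to t/2$. The sets $K_{u_i}(y_i,t)$ and $K_{u_i}(x_i,1)$ converge in the Hausdorff sense to the images under $A$ of the balls of radius $t$ and $1$. Since they are convex, their volumes converge as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:codim2}]
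Suppose that the assertion is false. By (\ref{eq:gap}) and since $\LL$ is closed under limits, there is a \emph{largest} $\beta < 1$ with $\CC_\beta \in \LL$. Fix this $\beta$ and choose $\gamma$ as in Lemma~\ref{Lem:Liouville}. Take an admissible sequence $(X_i,p_i) \to (\CC_\beta,o)$, where $o$ is the point on the axis with $\pi(o) = 0$. Let $u_i : B(p_i,10) \to \IR^k$ be the maps from Theorem~\ref{Thm:facts}(f), let $\Lambda$ be their common Lipschitz constant and write $V_i := V_{u_i}$. Choose $\delta_i \to 0$ so slowly that $\delta_i^{-1} \int_{B(p_i,10)} |\nabla^2 u_i|^2 \to 0$. Below, $c$ and $C$ denote positive constants that are independent of $i$ and $R$.

\begin{Claim} \label{Cl:level}
After subtracting vectors $b_i \to 0$ from the $u_i$, the compact sets $\Sigma_i := u_i^{-1}(0) \cap \overline{B(p_i,2)}$ lie in $\RR_i$ and
\begin{equation} \label{eq:good}
 \int_{B(x,r)} |\nabla^2 u_i|^2 \leq \delta_i V_i(x,5r) \qquad \text{for all } x \in \Sigma_i, \; 0 < r \leq 1.
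\end{equation}
\end{Claim}

\begin{proof}
Let $W_i$ be the union of all balls $B(x,r)$ with $x \in \overline{B(p_i,2)}$ and $r \leq 1$ for which the inequality in (\ref{eq:good}) fails. By Vitali's Covering Lemma, there are disjoint balls $B(x_j,r_j)$ among them such that the $B(x_j,5r_j)$ cover $W_i$. So the Lebesgue measure of $u_i(W_i)$ is at most
\[ \sum_j V_i(x_j,5r_j) \leq \delta_i^{-1} \int_{B(p_i,10)} |\nabla^2 u_i|^2 \to 0. \]
The image of $\Sing_i$ is a null set by Proposition~\ref{Prop:RCD}. So we can choose $b_i \to 0$ outside both images.
\end{proof}

We now choose the point and the scale of the blowup. Consider
\[ F_i(x,r) := \frac{V_i(x,r)}{r^{k+\gamma}} \qquad \text{on} \qquad \mathcal{P}_i := \{ (x,r) \;\; : \;\; x \in \Sigma_i, \; \rrm(x) \leq r \leq 1 \}. \]
We have $F_i(x,r) \leq \omega_k \Lambda^k r^{-\gamma}$, and $\rrm$ has a positive lower bound on $\Sigma_i$. So $M_i := \sup_{\mathcal{P}_i} F_i$ is finite. Since $V_i(p_i,1) \to \omega_k$, Lemma~\ref{Lem:descent} gives $\liminf M_i \geq \omega_k t^{-\gamma}$ for every $t \in (0,1)$. Hence $M_i \to \infty$. Pick $(x_i,r_i) \in \mathcal{P}_i$ with
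\begin{equation} \label{eq:max}
 F_i(x_i,r_i) \geq \tfrac12 M_i.
\end{equation}
Then $r_i \to 0$. Any limit point of the $x_i$ satisfies $\rrm = 0$ and $\pi = 0$, so $x_i \to o$. By (\ref{eq:max}),
\begin{equation} \label{eq:doubling}
 V_i(x_i,Rr_i) \leq 2 R^{k+\gamma} V_i(x_i,r_i) \qquad \text{for all } 1 \leq R \leq r_i^{-1}.
\end{equation}

By John's Theorem, the symmetric convex body $K_{u_i}(x_i,r_i)$ lies between a centered ellipsoid and its $\sqrt{k}$-fold dilate. Let $e_{i,1}, \ldots, e_{i,k}$ be orthonormal principal directions of this ellipsoid, with semi-axes $r_i\sigma_{i,a}$, where
\[ 0 < \sigma_{i,1} \leq \ldots \leq \sigma_{i,k} \leq \Lambda. \]
Let $X'_i := r_i^{-1} X_i$ and denote by $B'_i(R)$ the $R$-ball around $x_i$ in $X'_i$. Define harmonic maps $v_i = (v_i^1, \ldots, v_i^k)$ on $B'_i(r_i^{-1})$ by
\[ v_i^a := \frac{\langle u_i, e_{i,a} \rangle}{r_i \sigma_{i,a}} \]
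and let $K'_i(R) := K_{v_i}(x_i,R)$, taken in $X'_i$. Then $v_i(x_i) = 0$, and $K'_i(1)$ lies between the balls of radius $1$ and $\sqrt{k}$. In particular,
\begin{equation} \label{eq:nondeg}
 \sup_{B'_i(1)} |\langle v_i, e \rangle| \geq 1 \qquad \text{for all unit vectors } e \in \IR^k.
\end{equation}

\begin{Claim} \label{Cl:estimates}
For every $R \geq 4$ and large $i$ we have
\[ \sup_{B'_i(R)} |v_i| \leq C R^{1+\gamma} \qquad \text{and} \qquad \int_{B'_i(R)} |\nabla^2 v_i^a|^2 \leq C \delta_i R^{k+\gamma} \quad \text{for } a = 2, \ldots, k. \]
\end{Claim}

\begin{proof}
By (\ref{eq:nondeg}) and Theorem~\ref{Thm:facts}(e), we have $\sup_{B'_i(R)} |\langle v_i, e \rangle| \geq cR$ for all unit vectors $e$. This supremum is the support function of $K'_i(R)$, so $K'_i(R)$ contains the ball of radius $cR$ around $0$. By convexity, its volume is then at least $c |w| R^{k-1}$ for any $w \in K'_i(R)$. By (\ref{eq:doubling}), its volume is at most $CR^{k+\gamma}$. This proves the first bound.

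For the second bound, we rescale and use (\ref{eq:good}) and (\ref{eq:doubling}):
\[ \int_{B'_i(R)} |\nabla^2 v_i^a|^2 \leq \frac{1}{r_i^k \sigma_{i,a}^2} \int_{B(x_i,Rr_i)} |\nabla^2 u_i|^2 \leq \frac{\delta_i V_i(x_i,5Rr_i)}{r_i^k \sigma_{i,a}^2} \leq C \delta_i R^{k+\gamma} \frac{\sigma_{i,1} \cdots \sigma_{i,k}}{\sigma_{i,a}^2}. \]
For $a \geq 2$ we have $\sigma_{i,1}\sigma_{i,2} \leq \sigma_{i,a}^2$, so the last fraction is at most $\Lambda^{k-2}$. This is the inequality (\ref{eq:idea}).
\end{proof}

Pass to a limit $(X'_i,x_i) \to (Z,z)$ with $Z \in \LL$. Note that $\rrm(z) \leq 1$, because $(x_i,r_i) \in \mathcal{P}_i$. By Claim~\ref{Cl:estimates} and Theorem~\ref{Thm:facts}(e), the $v_i$ converge locally uniformly to a locally Lipschitz map $v : Z \to \IR^k$. This map vanishes at $z$, has growth $O(R^{1+\gamma})$ and is harmonic on $\RR(Z)$. By (\ref{eq:nondeg}), no nontrivial linear combination of its components is constant.

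\begin{Claim} \label{Cl:limit}
We have $Z \cong \CC_\beta$ and $v = A(\pi - \pi(z))$ for an invertible matrix $A$.
\end{Claim}

\begin{proof}
By Claim~\ref{Cl:estimates}, the $n-3$ fields $\nabla v^2, \ldots, \nabla v^k$ are parallel on $\RR(Z)$. They are linearly independent, since $\RR(Z)$ is connected and dense. So Lemma~\ref{Lem:parallel} yields a $\beta' < 1$ with $\CC_{\beta'} \in \LL$ and $\Theta(Z) \leq \beta'$. By maximality, $\beta' \leq \beta$. On the other hand, volume convergence and volume comparison on $X_i$ give for every $R$
\[ \theta(z,R) = \lim_{i \to \infty} \theta(x_i,Rr_i) \geq \lim_{i \to \infty} \theta(x_i,1) = \theta(o,1) = \beta. \]
So $\Theta(Z) = \beta' = \beta$, and the equality case of Lemma~\ref{Lem:parallel} gives $Z \cong \CC_\beta$. By Lemma~\ref{Lem:Liouville} we have $v = A(\pi - \pi(z))$, and $A$ is invertible by (\ref{eq:nondeg}).
\end{proof}

Finally, fix $t \in (0,1)$ with $t^{-\gamma} > 2$. By Claim~\ref{Cl:limit}, we can apply Lemma~\ref{Lem:descent} to $(X'_i,x_i)$ and $v_i$. In terms of $X_i$, we obtain points $y_i \in B(x_i,2r_i)$ with $u_i(y_i) = 0$ and $\rrm(y_i) < tr_i$. Since $x_i \to o$, we have $(y_i,tr_i) \in \mathcal{P}_i$ for large $i$. Invertible linear maps preserve ratios of volumes, so
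\[ \frac{F_i(y_i,tr_i)}{F_i(x_i,r_i)} \to t^{-\gamma} > 2. \]
This contradicts (\ref{eq:max}).
\end{proof}

\section{Codimension 4 and proof of Theorem~\ref{Thm:main}} \label{sec:final}
In this section we bound the dimension of the singular set in the limit and turn this bound into a volume estimate.

\begin{Corollary} \label{Cor:codim4}
Every $Z \in \LL$ satisfies $\dim \Sing(Z) \leq n-4$.
\end{Corollary}

\begin{proof}
If a tangent cone at a singular point split off $\IR^{n-3}$, then Lemma~\ref{Lem:parallel} would apply to it and produce a cone $\CC_\beta \in \LL$. This contradicts Proposition~\ref{Prop:codim2}. Now use Theorem~\ref{Thm:facts}(c).
\end{proof}

\begin{Lemma} \label{Lem:cover}
For any $\alpha > n-4$ there is a $\tau = \tau(n,\alpha,Y) \in (0,1)$ with the following property:

If $\XX$ is admissible at scale $1$, $x \in X$ and $0 < r \leq \tau$, then $\{ \rrm < \tau r \} \cap B(x,r)$ is covered by finitely many balls whose radii satisfy $t_j \leq r/2$ and $\sum_j t_j^\alpha \leq r^\alpha$.
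\end{Lemma}

\begin{proof}
Otherwise there are counterexamples with $r_i \leq \tau_i \to 0$. After rescaling by $r_i^{-1}$, they form an admissible sequence $(X_i,x_i) \to (Z,z)$. The compact set $\Sing(Z) \cap \overline{B(z,1)}$ is $\HH^\alpha$-null by Corollary~\ref{Cor:codim4}. So it is covered by finitely many open balls $B(z_j,t_j)$ with $t_j \leq 1/2$ and $\sum_j t_j^\alpha \leq 1$. Choose points $z_{i,j} \in X_i$ converging to $z_j$. By Lemma~\ref{Lem:smooth}, points of $\{ \rrm < \tau_i \} \cap B(x_i,1)$ can accumulate only on $\Sing(Z) \cap \overline{B(z,1)}$. So for large $i$ the balls $B(z_{i,j},t_j)$ cover this set, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We may assume that $r = 1$ and $\eps < 1$. Let $\alpha := n-4+\eps$, take $\tau$ from Lemma~\ref{Lem:cover} and put $U := \{ \rrm < s \} \cap B(x,1)$. By volume comparison, $U$ is covered by $N = N(n,Y,\tau)$ balls of radius $\tau$.

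If a ball of the cover has radius $t > s/\tau$, then $U \subset \{ \rrm < \tau t \}$, so we may replace this ball by the balls from Lemma~\ref{Lem:cover}. The new radii are at most $t/2$, and the sum of the $\alpha$-th powers of all radii does not increase. After finitely many replacements, $U$ is covered by balls of radii $t_j \leq \min\{ \tau, s/\tau \}$ with $\sum_j t_j^\alpha \leq N$. By (ii),
\[ |U \cap \RR| \leq Y \sum_j t_j^n \leq Y (s/\tau)^{n-\alpha} \sum_j t_j^\alpha \leq Y N \tau^{\eps-4} s^{4-\eps}. \]
This is (\ref{eq:main}) with $E := Y N \tau^{\eps-4}$.
\end{proof}

\begin{thebibliography}{SWZ25}
\bibitem[AGS15]{AGS15} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. \textbf{43} (2015), 339--404.
\bibitem[AH18]{AH18} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. \textbf{177} (2018), 1--23.
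\bibitem[AS26]{AS26} G. Antonelli and G. Sz\'ekelyhidi, \emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.
\bibitem[Bam17]{Bam17} R. H. Bamler, \emph{Structure theory of singular spaces}, J. Funct. Anal. \textbf{272} (2017), 2504--2627.
\bibitem[BPS23]{BPS23} E. Bru\`e, E. Pasqualetto and D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces}, J. Eur. Math. Soc. \textbf{25} (2023), 413--465.
\bibitem[CC96]{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.
\bibitem[CC97]{CC97} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I, II}, J. Differential Geom. \textbf{46} (1997), 406--480; \textbf{54} (2000), 13--35.
\bibitem[CJN21]{CJN21} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. \textbf{193} (2021), 407--538.
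\bibitem[CM21]{CM21} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.
\bibitem[CN13]{CN13} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. \textbf{191} (2013), 321--339.
\bibitem[CN15]{CN15} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. \textbf{182} (2015), 1093--1165.
\bibitem[Col97]{Col97} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. \textbf{145} (1997), 477--501.
\bibitem[DG16]{DG16} G. De Philippis and N. Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. \textbf{26} (2016), 1526--1587.
\bibitem[DG18]{DG18} G. De Philippis and N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. \textbf{5} (2018), 613--650.
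\bibitem[EKS15]{EKS15} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.
\bibitem[Hon18]{Hon18} S. Honda, \emph{Bakry-\'Emery conditions on almost smooth metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{6} (2018), 129--145.
\bibitem[HS25]{HS25} S. Honda and S. Sun, \emph{From almost smooth spaces to RCD spaces}, arXiv:2502.20998.
\bibitem[Jia14]{Jia14} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. \textbf{266} (2014), 1373--1394.
\bibitem[KM21]{KM21} V. Kapovitch and A. Mondino, \emph{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. \textbf{25} (2021), 445--495.
\bibitem[Li24]{Li24} Z. Li, \emph{The globalization theorem for $\mathrm{CD}(K,N)$ on locally finite spaces}, Ann. Mat. Pura Appl. \textbf{203} (2024).
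\bibitem[Sim96]{Sim96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, Basel, 1996.
\bibitem[SWZ25]{SWZ25} S. Sun, J. Wang and J. Zhang, \emph{On the local topology of non-collapsed Ricci bounded limit spaces}, arXiv:2505.02630.
\end{thebibliography}
\end{document}
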